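\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bF}{\mathbf F}
\newcommand{\ubar}{\overline{\mathbf u}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\delE}{\delta\mathscr E}
\newcommand{\rd}{\mathrm d}
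\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Multi-species alignment with pressure]{Multi-species alignment with pressure: flocking from one agent per species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35, 76N10, 92D25.}
\keywords{flocking, multi-species, entropic pressure, spectral gap, $p$-alignment}

\begin{abstract}
We give a short proof of the theorem of Lu and Tadmor that multi-species alignment with entropic pressure flocks under heavy-tailed connectivity. We draw one agent at random from each species, apply the definition of the spectral gap to this sample, and take expectations. This controls kinetic and internal energy together, with the sharp constant, and requires neither a Poincar\'e inequality for functions nor a bound on vertex degrees. For self-interactions by fractional $p$-alignment, conservation of mass replaces the dispersion estimate and its bootstrap, and the decay improves to exponential.
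\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction --- multi-species alignment without closure}

\subsection{The hydrodynamic system}
This note concerns the large-time behavior of the balance laws
\begin{equation}\label{eq:hydro}
\left\{\begin{aligned}
&\partial_t\rho_\al+\nabla\cdot(\rho_\al\bu_\al)=0,\\
&\partial_t(\rho_\al\bu_\al)+\nabla\cdot(\rho_\al\bu_\al\otimes\bu_\al+\Pp_\al)
=\bF_\al+\sum_{\bt\ne\al}\int\phi_{\al\bt}(\bx,\bx')(\bu'_\bt-\bu_\al)\rho_\al\rho'_\bt\,\rd\bx'
\end{aligned}\right.
\end{equation}
for $t\ge0$, $\bx\in\R^d$, where a prime denotes evaluation at $(t,\bx')$. They are the multi-species hydrodynamic form of the Cucker--Smale model \cite{CS2007}, studied without pressure by He and Tadmor \cite{HT2021} and with pressure by Lu and Tadmor \cite{LT2023}. The index $\al$ runs over a finite or countable set of at least two species. Species $\al$ has density $\rho_\al$, velocity $\bu_\al$, pressure tensor $\Pp_\al$ and mass $M_\al=\int\rho_\al\,\rd\bx>0$, and $M:=\sum_\al M_\al<\infty$.

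The kernels are symmetric both in $(\al,\bt)$ and in $(\bx,\bx')$, and they dominate a symmetric array $K=\{k_{\al\bt}\}$ of non-increasing functions,
\begin{equation}\label{eq:radial}
\phi_{\al\bt}(\bx,\bx')\ge k_{\al\bt}(|\bx-\bx'|)\ge0 .
\end{equation}
Of the self-interaction $\bF_\al$ we require only that
\begin{equation}\label{eq:self}
\int\bF_\al\,\rd\bx=0,\qquad \int\bu_\al\cdot\bF_\al\,\rd\bx\le0 .
\end{equation}
For the linear alignment $\bF_\al=\int\phi_{\al\al}(\bu'_\al-\bu_\al)\rho_\al\rho'_\al\,\rd\bx'$ of \cite[\S1]{LT2023}, this follows by exchanging $\bx$ and $\bx'$.

Each species fills a compact patch $\Sp_\al(t):=\operatorname{supp}\rho_\al(t,\cdot)$ with outer normal $\bn_\al$. The hypotheses on the patches come from \cite{LT2023}:
\begin{itemize}
\item[(H1)] $\rho_\al\ge\rho_->0$ on $\Sp_\al(t)$;
\item[(H2)] $\partial\Sp_\al(t)$ is Lipschitz;
\item[(H3)] $\partial\Sp_\al(t)$ moves with the fluid, and on it $\Pp_\al\bn_\al=0$ and $\bq_\al\cdot\bn_\al=0$.
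\end{itemize}
Here $\bq_\al$ is the heat flux in \eqref{eq:entropic} below. The boundary conditions printed in \cite{LT2023} also include $\bu_\al\cdot\bn_\al=0$. Then the boundaries have zero normal velocity and the patches are at rest. We allow this case without requiring it. Hypothesis (H1) is used only in \S\ref{sec:p}.

We consider global strong solutions, with $\rho_\al$ bounded and $\bu_\al,\Pp_\al$ Lipschitz on each patch. As in \cite{LT2023}, this is understood to include the regularity in time and the absolute convergence needed to integrate the equations over the patches and sum over the species.

\subsection{Entropic pressure}
No equation of state is imposed. Following Tadmor \cite{Tad2023}, we call the pressure \emph{entropic} if $\rho_\al e_\al:=\hf\operatorname{trace}\Pp_\al$ is non-negative and, for some $C^1$ flux $\bq_\al$,
\begin{equation}\label{eq:entropic}
\partial_t(\rho_\al e_\al)+\nabla\cdot(\rho_\al e_\al\bu_\al+\bq_\al)+\operatorname{trace}(\Pp_\al\nabla\bu_\al)
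\le-2\sum_{\bt\ne\al}\int\phi_{\al\bt}\,e_\al\rho_\al\rho'_\bt\,\rd\bx' .
\end{equation}
The two definitions in \cite[\S1.2, \S3.1]{LT2023} carry an additional non-positive term on the right, due to self-interaction. Each of them therefore implies \eqref{eq:entropic}.

\subsection{Dissipation of energy}\label{sec:energy}
We include the standard energy computation \cite{HT2008,Tad2023,LT2023} for completeness. Integrate \eqref{eq:hydro} over the patches. By (H3) there are no boundary terms, so each $M_\al$ is constant. By \eqref{eq:self} and the symmetry of the kernels, the mean velocity $\ubar:=\frac1M\sum_\al\int\rho_\al\bu_\al\,\rd\bx$ is constant too. Put
\[
\bw_\al:=\bu_\al-\ubar,\qquad h_\al:=\hf|\bw_\al|^2+e_\al,\qquad
\delE(t):=\sum_\al\int\rho_\al h_\al\,\rd\bx .
\]
Multiply the momentum equation by $\bw_\al$, use the mass equation, and add \eqref{eq:entropic}. The terms $\operatorname{trace}(\Pp_\al\nabla\bu_\al)$ cancel, leaving
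\begin{multline*}
\partial_t(\rho_\al h_\al)+\nabla\cdot(\rho_\al h_\al\bu_\al+\Pp_\al^\top\bw_\al+\bq_\al)\\
\le\bw_\al\cdot\bF_\al-\sum_{\bt\ne\al}\int\phi_{\al\bt}\big(\bw_\al\cdot(\bw_\al-\bw'_\bt)+2e_\al\big)\rho_\al\rho'_\bt\,\rd\bx'.
\end{multline*}
Integrate using (H3) and \eqref{eq:self}, sum over $\al$, and symmetrize in $(\al,\bx)\leftrightarrow(\bt,\bx')$. The result is
\begin{equation}\label{eq:diss}
\ddt\delE\le-\mathscr Q,\qquad
\mathscr Q:=\sum_{\al\ne\bt}\iint\phi_{\al\bt}\big(\hf|\bw_\al-\bw'_\bt|^2+e_\al+e'_\bt\big)\rho_\al\rho'_\bt\,\rd\bx\,\rd\bx',
\end{equation}
where the sum runs over ordered pairs.

\section{Connectivity and the flocking theorem}

The crowd flocks when the energy fluctuations $\delE(t)$ tend to zero. The rate depends on the diameter of the crowd,
\[
D(t):=\operatorname{diam}\bigcup_\al\Sp_\al(t),
\]
and on how well the array $K$ connects the species at that distance.

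\subsection{Statement of the main result}
Connectivity is measured by the spectral gap $\lambda_2(r)$ of the mass-weighted Laplacian of $K(r)$ \cite{Fie1973,HT2021}. By its definition in \cite[\S2.1]{LT2023}, this is the largest number such that
\begin{equation}\label{eq:gap}
\sum_{\al\ne\bt}k_{\al\bt}(r)|y_\al-y_\bt|^2M_\al M_\bt\ \ge\ \frac{\lambda_2(r)}{M}\sum_{\al\ne\bt}|y_\al-y_\bt|^2M_\al M_\bt
\end{equation}
for all real $(y_\al)$ with $\sum_\al M_\al|y_\al|^2<\infty$. Summing over coordinates, \eqref{eq:gap} holds for vectors $y_\al$ as well.

\begin{theorem}[Lu--Tadmor {\cite[Theorem 2.1]{LT2023}}]\label{thm:main}
Let $(\rho_\al,\bu_\al,\Pp_\al)$ be a strong solution of \eqref{eq:hydro}--\eqref{eq:entropic} satisfying {\rm(H2)} and {\rm(H3)}, with $\delE(0)<\infty$. Then
\begin{equation}\label{eq:key}
\ddt\delE(t)\le-2\zeta\lambda_2(r)\,\delE(t)\quad\text{for every } r\ge D(t),\qquad
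\zeta:=1-\frac{\max_\al M_\al}{M}>0 .
\end{equation}
Suppose further that there are constants $C_K,R,C_D>0$ and $\eta,\gamma\ge0$, with $\eta\gamma<1$, such that
\begin{align}
\lambda_2(r)&\ge C_K(1+r)^{-\eta},\qquad r\ge R,\label{eq:tail}\\
D(t)&\le C_D(1+t)^\gamma,\qquad t\ge0.\label{eq:disp}
\end{align}
Then, with a constant $C_R$ depending only on these parameters and on $\zeta$,
\begin{equation}\label{eq:decay}
\delE(t)\le C_R\exp\big\{-C_\zeta t^{1-\eta\gamma}\big\}\,\delE(0),\qquad C_\zeta:=2\zeta C_KC_D^{-\eta}.
\end{equation}
When $\gamma=0$, the number $C_D$ in the formula for $C_\zeta$ is replaced by $1+\max\{C_D,R\}$.
\end{theorem}

The theorem extends the pressure-less result of \cite{HT2021} and the single-species result of \cite{Tad2023}; see \cite{Tad2025} for a recent account of the latter. The only earlier proof known to us is that of \cite[Appendix B]{LT2023}. It splits the dissipation into a kinetic and an internal part. The first is estimated by a weighted Poincar\'e inequality for vector-valued functions \cite[Lemma 3.2]{HT2021}, and the second by a Fiedler-type lower bound on the degrees of the graph \cite[(3.10)]{HT2021}.

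Our proof, in Appendix \ref{sec:proof}, needs no splitting and neither estimate. It applies \eqref{eq:gap} once, to a random sample containing one agent of each species. The factor $\zeta$ then comes from the variance of the sample mean. Averaging an inequality over a random sample is a familiar device, but we have not seen it used for this system.

\subsection{Two pressure-less examples}\label{sec:examples}
Our statement departs from the printed one in two details, and explicit solutions show that both need attention. In each example $d=1$, there are two species of unit mass, and $\bF_\al=0$, $\Pp_\al=0$, $\bq_\al=0$.

The first detail is the constant $C_\zeta$ when $\gamma=0<\eta$.

\begin{example}[The rate is sharp]
Let $\phi_{12}=k_{12}=1$, so that $\lambda_2=2$ and $\zeta=\hf$. Start both species with uniform density on $[-\ell,\ell]$ and the same smooth odd velocity $u_0\not\equiv0$, where $u_0(\pm\ell)=0$ and $|\partial_xu_0|\le\hf$. The momentum equation becomes $\partial_tu+u\partial_xu=-u$, with particle paths $x+(1-e^{-t})u_0(x)$. The solution is global and non-vacuous, its patches are at rest, and $\delE(t)=e^{-2t}\delE(0)$. Thus \eqref{eq:key} is an equality. The hypotheses hold with $\gamma=0$, $C_K=2$, $C_D=4\ell$ and any $\eta>0$. If $4\ell<1$, the unmodified constant $2\zeta C_KC_D^{-\eta}$ exceeds the true rate $2$.
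\end{example}

The second detail is the diameter. In \cite{LT2023} the letter $D$ is defined as the sum
\[
D_\Sigma(t):=\sum_\al D_\al(t),\qquad D_\al(t):=\operatorname{diam}\Sp_\al(t),
\]
but the proof there uses it to bound distances between different species. That step presumes $D\le D_\Sigma$, and under this inequality the dispersion hypothesis of \cite{LT2023} implies \eqref{eq:disp}. If instead one takes the condition $\bu_\al\cdot\bn_\al=0$ literally, then $D(t)\equiv D(0)$ and Theorem \ref{thm:main} gives exponential decay outright. For freely moving patches, a bound on $D_\Sigma$ alone suffices when $\eta\le1$ and the species are finite in number (Appendix \ref{sec:distance}). It does not suffice when $\eta>1$.

\begin{example}[Small patches can escape each other]\label{ex:escape}
Let $\phi_{12}=\phi(x-x')$, where $\phi(x)=(1+x^2)^{-\eta/2}$ and $\eta>1$, so that \eqref{eq:tail} holds. Put $\Psi(x)=\int_0^x\phi$ and $\omega=1+\sup|\Psi|$. Starting from $\rho_1=\rho_2=\mathbf 1_{[0,1]}$, solve the two mass equations with
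\[
u_1=-\omega-\Psi*\rho_2,\qquad u_2=\omega-\Psi*\rho_1 .
\]
(This is the case of vanishing threshold $\partial_xu+\phi*\rho$ in \cite{CCTT2016,HT2021}.) Since $\Psi$ is smooth, bounded and Lipschitz, Picard iteration for the particle paths gives a global solution. For $\bt\ne\al$ we have $\partial_tu_\al=\phi*(\rho_\bt u_\bt)$ and $\partial_xu_\al=-\phi*\rho_\bt$, so the momentum equations hold. As $\partial_xu_\al\le0$, the patches are shrinking intervals on which $\rho_\al\ge1$, and $D_\Sigma\le2$. Yet $u_1\le-1$ and $u_2\ge1$ for all time, so there is no flocking.
\end{example}

\section{Singular self-interactions --- fractional \texorpdfstring{$p$}{p}-alignment}\label{sec:p}

The second theorem of \cite{LT2023} dispenses with the assumption \eqref{eq:disp} when
\begin{equation}\label{eq:palign}
\bF_\al=\int\frac{|\bu'_\al-\bu_\al|^{2p-2}(\bu'_\al-\bu_\al)}{|\bx'-\bx|^{d+2sp}}\,\rho_\al\rho'_\al\,\rd\bx',\qquad p\ge1,\quad \frac d{2p}<s<1 .
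\end{equation}
The singular integral is understood in its symmetrized weak form: for Lipschitz $\boldsymbol\psi$,
\[
\int\boldsymbol\psi\cdot\bF_\al\,\rd\bx=-\frac12\iint\frac{|\bu'_\al-\bu_\al|^{2p-2}(\bu'_\al-\bu_\al)\cdot(\boldsymbol\psi'-\boldsymbol\psi)}{|\bx'-\bx|^{d+2sp}}\,\rho_\al\rho'_\al\,\rd\bx\,\rd\bx' .
\]
Taking $\boldsymbol\psi$ constant and $\boldsymbol\psi=\bu_\al$ gives \eqref{eq:self}. Hence Theorem \ref{thm:main} applies, and it remains to bound the diameter.

\subsection{Mass controls the size of a patch}
In \cite[\S3.2]{LT2023}, hypothesis (H2) is used in the form of the fractional Morrey inequality, with a constant $C_s$ independent of $t$ and $\al$. We adopt the same hypothesis: for Lipschitz $f$ and $\bx,\bx'\in\Sp_\al(t)$,
\begin{equation}\tag{H2$'$}\label{eq:morrey}
|f(\bx)-f(\bx')|^{2p}\le C_s^{2p}\,|\bx-\bx'|^{2sp-d}\iint_{\Sp_\al(t)\times\Sp_\al(t)}\frac{|f(\by)-f(\by')|^{2p}}{|\by-\by'|^{d+2sp}}\,\rd\by\,\rd\by' .
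\end{equation}
There it is applied to the velocity, and a bootstrap then bounds $D_\al$ by a power of $t$. We apply it to a distance function. This is a simple instance of the known principle that Sobolev embeddings force lower bounds on volume \cite{HKT2008,Zho2015}.

\begin{lemma}\label{lem:patch}
Under {\rm(H1)} and \eqref{eq:morrey}, $D_\al(t)^d\le C M_\al/\rho_-$ for all $t$, where $C=C(d,p,s,C_s)$.
\end{lemma}

\begin{proof}
Choose $\bx,\bx'\in\Sp_\al$ with $|\bx-\bx'|=D_\al$, and let $f(\by)=|\by-\bx|$. Since $f$ is $1$-Lipschitz, \eqref{eq:morrey} gives
\[
D_\al^{2p}\le C_s^{2p}D_\al^{2sp-d}\,|\Sp_\al|\int_{|\by|\le D_\al}|\by|^{2p(1-s)-d}\,\rd\by=C\,|\Sp_\al|\,D_\al^{2p-d}.
\]
By (H1), $|\Sp_\al|\le M_\al/\rho_-$.
\end{proof}

\subsection{Exponential flocking}

\begin{theorem}\label{thm:p}
Let $(\rho_\al,\bu_\al,\Pp_\al)$ be a strong solution of \eqref{eq:hydro}, \eqref{eq:palign} with entropic pressure and with $D(0),\delE(0)<\infty$. Assume {\rm(H1)--(H3)}, \eqref{eq:morrey}, the connectivity condition \eqref{eq:tail}, and one of the following:
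\begin{itemize}
\item[(a)] $\bu_\al\cdot\bn_\al=0$ on $\partial\Sp_\al(t)$ for all $\al$ and $t$;
\item[(b)] there are finitely many species, and $D(t)\le D_\Sigma(t)$ for all $t$;
\item[(c)] there are finitely many species, and $\eta\le1$.
\end{itemize}
Then $D_+:=\sup_tD(t)$ is finite, and
\[
\delE(t)\le\exp\big\{-2\zeta C_K(1+\max\{D_+,R\})^{-\eta}\,t\big\}\,\delE(0).
\]
\end{theorem}

\begin{proof}
In case (a), $D$ is constant. In cases (b) and (c), $D_\Sigma$ is bounded by Lemma \ref{lem:patch}. This bounds $D$, directly in case (b) and by Proposition \ref{prop:distance} with constant $g$ in case (c). Now integrate \eqref{eq:key} with $r=\max\{D_+,R\}$.
\end{proof}

Case (a) is the boundary condition printed in \cite[Theorem 3.1]{LT2023}. Case (b) is the setting in which the proof there operates, since its use of H\"older's inequality in $\al$ needs finitely many species. That theorem gives decay like $\exp\{-Ct^\mu\}$, with $\mu<1$ when $\eta>0$, under a restriction relating $\eta$ to $p,s,d$. Theorem \ref{thm:p} implies this bound in both cases, without the restriction. For $\eta=0$ the two rates coincide.

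\begin{remark}[What is and is not proved]
Under the stated hypotheses, Theorem \ref{thm:p} supplies the uniform diameter bound asked for in \cite[Remark 3.2]{LT2023}. The bound on each patch comes from assuming (H1) and \eqref{eq:morrey} for all time. Like \cite{LT2023}, we do not show that the dynamics preserves these assumptions. We make no claim for freely moving, separated patches when $\eta>1$; compare Example \ref{ex:escape}.
\end{remark}

\appendix

\section{One agent per species --- proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
Fix $t$ and $r\ge D(t)$. Draw a point $X_\al$ with law $\rho_\al\,\rd\bx/M_\al$ and a fair sign $\sigma_\al=\pm1$ for each species, all independently, and set
\[
Y_\al:=\Big(\bw_\al(X_\al),\ \sigma_\al\sqrt{2e_\al(X_\al)}\Big)\in\R^{d+1}.
\]
The definitions of $\delE$ and $\ubar$ say that
\[
\sum_\al M_\al\,\Ex|Y_\al|^2=2\,\delE,\qquad \sum_\al M_\al\,\Ex Y_\al=0 .
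\]
By independence, therefore,
\begin{equation}\label{eq:var}
\Ex\Big|\sum_\al M_\al Y_\al\Big|^2=\sum_\al M_\al^2\,\Ex|Y_\al-\Ex Y_\al|^2\le 2\,\delE\,\max_\al M_\al .
\end{equation}
(For infinitely many species, $\sum_\al M_\al|Y_\al|^2$ is almost surely finite, and $\sum_\al M_\al Y_\al$ converges almost surely and in $L^2$.)

Since $\Ex\,\sigma_\al\sigma_\bt=0$ for $\al\ne\bt$, the dissipation in \eqref{eq:diss} equals
\begin{equation}\label{eq:Q}
\mathscr Q=\frac12\,\Ex\sum_{\al\ne\bt}\phi_{\al\bt}(X_\al,X_\bt)\,|Y_\al-Y_\bt|^2M_\al M_\bt .
\end{equation}
By \eqref{eq:radial}, $\phi_{\al\bt}(X_\al,X_\bt)\ge k_{\al\bt}(r)$. Apply \eqref{eq:gap} with $y_\al=Y_\al$, expand the square, and use \eqref{eq:var}:
\begin{align*}
\mathscr Q&\ge\frac{\lambda_2(r)}{2M}\,\Ex\sum_{\al,\bt}|Y_\al-Y_\bt|^2M_\al M_\bt\\
&=\lambda_2(r)\,\Ex\bigg[\sum_\al M_\al|Y_\al|^2-\frac1M\Big|\sum_\al M_\al Y_\al\Big|^2\bigg]\ \ge\ 2\zeta\lambda_2(r)\,\delE .
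\end{align*}
Together with \eqref{eq:diss}, this proves \eqref{eq:key}.

It remains to integrate. With $r(t):=\max\{R,\,C_D(1+t)^\gamma\}$, we obtain from \eqref{eq:key}--\eqref{eq:disp}
\[
\ddt\delE\le-a(t)\,\delE,\qquad a(t):=2\zeta C_K(1+r(t))^{-\eta}.
\]
If $\eta\gamma=0$, then $a\equiv C_\zeta$ and \eqref{eq:decay} holds with $C_R=1$. If $0<\eta\gamma<1$, then $a(t)\sim C_\zeta t^{-\eta\gamma}$ as $t\to\infty$. Hence $a(t)\ge(1-\eta\gamma)C_\zeta t^{-\eta\gamma}$ for all $t$ beyond some $t_0=t_0(R,C_D,\eta,\gamma)$. Since $\delE$ is non-increasing on $[0,t_0]$, \eqref{eq:decay} follows with $C_R=\exp\{C_\zeta t_0^{1-\eta\gamma}\}$.
\end{proof}

\begin{remark}[The graph may depend on the sample]
In \eqref{eq:Q} one may apply the definition of the gap to the random array $\{\phi_{\al\bt}(X_\al,X_\bt)\}$ itself. So \eqref{eq:key} also holds with $\lambda_2(r)$ replaced by the infimum of the gaps of the arrays $\{\phi_{\al\bt}(\bx_\al,\bx_\bt)\}$ over all choices of points $\bx_\al\in\Sp_\al(t)$. Different choices may be connected through different edges.
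\end{remark}

\section{The distance between patches}\label{sec:distance}

This appendix is not needed for Theorem \ref{thm:main}, or for cases (a) and (b) of Theorem \ref{thm:p}. It adapts the Lyapunov functional of Ha and Liu \cite{HL2009} to the centers of mass.

\begin{proposition}\label{prop:distance}
Consider a solution as in Theorem \ref{thm:main}, with finitely many species, and assume \eqref{eq:tail} with $\eta\le1$. If $g$ is a non-decreasing $C^1$ function with $g(t)\ge1+R+D(0)+D_\Sigma(t)$, then
\[
D(t)\le g(t)\exp\bigg\{\frac{b\sqrt{\delE(0)}}{\zeta C_K}\bigg\},\qquad b:=\Big(\frac{8}{\min_\al M_\al}\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
The center of mass $\bc_\al:=M_\al^{-1}\int\bx\rho_\al\,\rd\bx$ lies within $D_\al$ of every point of $\Sp_\al$. By the mass equation and the Cauchy--Schwarz inequality,
\[
|\dot\bc_\al-\ubar|=M_\al^{-1}\Big|\int\bw_\al\rho_\al\,\rd\bx\Big|\le\frac b2\sqrt{\delE}.
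\]
Consequently
\begin{equation}\label{eq:z}
D(t)\le D_\Sigma(t)+D(0)+z(t),\qquad z(t):=b\int_0^t\sqrt{\delE(\tau)}\,\rd\tau .
\end{equation}
We may therefore take $r=g+z-1$ in \eqref{eq:key} and \eqref{eq:tail}. Using $\eta\le1$ and then $\dot g\ge0$, we find, as long as $\delE>0$,
\[
\ddt\sqrt{\delE}\le-\frac{\zeta C_K}{b}\,\frac{\dot z}{g+z}\le-\frac{\zeta C_K}{b}\,\ddt\log\Big(1+\frac zg\Big).
\]
If $\delE$ reaches zero, then $z$ is constant from that time on. In either case $\log(1+z/g)\le b\sqrt{\delE(0)}/(\zeta C_K)$ for all $t$, and $D\le g+z$ finishes the proof.
\end{proof}

In particular, let $\eta\le1$ and $\eta\gamma<1$, and suppose only that $D_\Sigma(t)\le C_D(1+t)^\gamma$. Then \eqref{eq:disp} holds with a larger constant, so Theorem \ref{thm:main} applies and $z$ is bounded. For $\gamma>0$, \eqref{eq:z} now lets us take $r(t)\sim C_Dt^\gamma$ in the last step of Appendix \ref{sec:proof}. This recovers \eqref{eq:decay} with the original $C_\zeta$, and with $C_R$ depending also on the initial data.

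\begin{thebibliography}{CCTT2016}

\bibitem[CCTT2016]{CCTT2016} J.~A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, \emph{Critical thresholds in 1D Euler equations with non-local forces}, Math. Models Methods Appl. Sci. 26 (2016), 185--206.

\bibitem[CS2007]{CS2007} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem[Fie1973]{Fie1973} M. Fiedler, \emph{Algebraic connectivity of graphs}, Czechoslovak Math. J. 23 (1973), 298--305.

\bibitem[HL2009]{HL2009} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009), 297--325.

\bibitem[HT2008]{HT2008} S.-Y. Ha and E. Tadmor, \emph{From particle to kinetic and hydrodynamic descriptions of flocking}, Kinet. Relat. Models 1 (2008), 415--435.

\bibitem[HKT2008]{HKT2008} P. Haj{\l}asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008), 1217--1234.

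\bibitem[HT2021]{HT2021} S. He and E. Tadmor, \emph{A game of alignment: collective behavior of multi-species}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 1031--1053.

\bibitem[LT2023]{LT2023} J. Lu and E. Tadmor, \emph{Hydrodynamic alignment with pressure II. Multi-species}, Quart. Appl. Math. 81 (2023), 259--279. Numbering and comments in this note refer to arXiv:2208.12411.

\bibitem[Tad2023]{Tad2023} E. Tadmor, \emph{Swarming: hydrodynamic alignment with pressure}, Bull. Amer. Math. Soc. 60 (2023), 285--325.

\bibitem[Tad2025]{Tad2025} E. Tadmor, \emph{Entropy decrease and emergence of order in collective dynamics}, arXiv:2506.17635.

\bibitem[Zho2015]{Zho2015} Y. Zhou, \emph{Fractional Sobolev extension and imbedding}, Trans. Amer. Math. Soc. 367 (2015), 959--979.

\end{thebibliography}

\end{document}
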